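\documentclass[10pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NN}{N}
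\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\newtheorem*{thmD}{Theorem 4}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Gross--Zagier formula for Shimura curves]{The Gross--Zagier formula for Shimura curves:\\ arbitrary orders and divisor classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Phillips's version of the Gross--Zagier formula on a Shimura curve to arbitrary orders in two distinct imaginary quadratic fields, and identify the resulting arithmetic degrees with Fourier coefficients of the derivative of an Eisenstein series. Under Phillips's hypotheses we also prove that the classes of the underlying cycles are the coefficients of a Hilbert modular form of weight one with values in a finite Picard group.
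\end{abstract}
\maketitle

\section{Introduction}

This paper is about the locus on which two QM abelian surfaces, with complex multiplication (CM) by different fields, become isogenous. Phillips \cite{Ph} computed its arithmetic degree when the two CM orders are maximal, their discriminants are coprime, and the primes ramified in the quaternion algebra are inert in both fields. He asked whether the orders can be non-maximal, and suggested that the degrees should be Fourier coefficients of an Eisenstein series. We remove all three hypotheses and settle both points. We then pass from the degree of the locus to its divisor class.

\subsection{Elliptic curves}
Fix distinct imaginary quadratic fields $K_1,K_2\subset\CC$. Write $K=K_1K_2\cong K_1\otimes K_2$, let $F$ be its real quadratic subfield, $\fD$ the different of $F$, and $\chi$ the character of $K/F$. The arithmetic degree of a $0$-dimensional stack $\mathscr Z$ over $\Oo_K$ is
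$$
\deg(\mathscr Z)=\sum_{\fP}\log\NN(\fP)\sum_{x\in[\mathscr Z(\overline\FF_\fP)]}\frac{\mathrm{lg}(\mathscr O^{\rm sh}_{\mathscr Z,x})}{|\Aut(x)|}.
$$
For coprime fundamental discriminants, Gross and Zagier \cite{GZ} factored the norm of $j(E_1)-j(E_2)$, where $E_j$ has CM by $\Oo_{K_j}$. Howard and Yang \cite{HY} refined this. The degree form on $\Hom(E_1,E_2)$ is the trace of an $F$-valued form, and they computed the arithmetic degree of the locus where that form represents a given $\alpha\in F$. They found it to be a Fourier coefficient of the derivative of Hecke's Eisenstein series. Lauter and Viray \cite{LV} studied the original factorization problem for arbitrary discriminants.

\subsection{QM abelian surfaces}
Let $\Oo_B$ be a maximal order in an indefinite rational quaternion algebra $B$ of discriminant $d_B\geqslant 1$. Let $\mathscr M^B$ be the Shimura curve over $\Oo_K$, classifying abelian surfaces with an action of $\Oo_B$ (QM abelian surfaces). These have canonical principal polarizations, so an $\Oo_B$-linear homomorphism $f$ has an adjoint $f^t$ and a QM degree $\deg^*(f)=f^t\circ f\in\ZZ$; see \cite[\S2]{Ph}.

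Let $\Oo_j\subset K_j$ be any orders, and set $w_j=|\Oo_j^\times|$. A \emph{CM pair} over a $K$-scheme is a pair $(A_1,A_2)$ of QM abelian surfaces with actions $\kappa_j:\Oo_j\to\End_{\Oo_B}(A_j)$ that are bijective on geometric fibers and induce the structure map on Lie algebras. We assume only that CM pairs exist. This means that no prime dividing $d_B$ splits in $K_j$ or divides the conductor of $\Oo_j$. Let $\X$ be the normalization of $\mathscr M^B\times_{\Oo_K}\mathscr M^B$ in the stack of CM pairs. It is regular, and is flat, proper and quasi-finite over $\Oo_K$. The actions $\kappa_j$ extend over it.

Let $T$ be the torus of pairs $(t_1,t_2)\in K_1^\times\times K_2^\times$ with equal norms. Through $\Pic(\Oo_1)\times\Pic(\Oo_2)$, the group $T(\widehat\QQ)$ acts on the isomorphism classes of complex CM pairs. We call an orbit $\Theta$ a \emph{genus}. Each genus is the set of complex points of an open and closed substack $\X_\Theta\subset\X$ (Lemma \ref{genus}).

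The field $K$ acts on $\Hom_{\Oo_B}(A_1,A_2)\otimes\QQ$ by $(t_1\otimes t_2)f=\kappa_2(t_2)f\kappa_1(\bar t_1)$, and there is a unique $F$-quadratic form $Q$ with trace $\deg^*$. For $\alpha\in F$ totally positive, let $\X_{\Theta,\alpha}\to\X_\Theta$ classify the $\Oo_B$-linear maps $f:A_1\to A_2$ with $Q(f)=\alpha$. This morphism is finite and unramified, and the generic fiber of $\X_{\Theta,\alpha}$ is empty.

Choose a point of $\Theta$ and set
$$
L=\Hom_{\Oo_B}(H_1(A_1,\ZZ),H_1(A_2,\ZZ)),\qquad V=L\otimes\QQ .
$$
The same formulas make $(V,Q)$ a Hermitian line over $K$. As $(L,\deg^*)\cong(\Oo_B,\pm\Nrd)$, it is negative definite at exactly one real place of $F$. Hence
$$
\Diff_\Theta(\alpha)=\{\fp\subset\Oo_F:\ V_\fp\text{ does not represent }\alpha\}
$$
has odd cardinality. If $p\mid d_B$ is unramified in at least one $K_j$, then $L_p$ is free over $\Oo_{K,p}$, and $Q(L_p)$ generates $\fa_p\fD^{-1}$ for an ideal $\fa_p$ above $p$. Let $\fa$ be the product of these ideals, and put $\fc=\fa\fD^{-1}$.

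Phillips works under the following hypothesis:
\begin{itemize}
\item[(H)] the orders $\Oo_1,\Oo_2$ are maximal, their discriminants are coprime, and every $p\mid d_B$ is inert in $K_1$ and $K_2$.
\end{itemize}
In that case our $\X_\Theta$, $\X_{\Theta,\alpha}$ and $\fa$ are his $\X^B_\Theta$, $\X^B_{\Theta,\alpha}$ and $\fa_\Theta$. Let $\rho(\fb)$ count the integral ideals of $K$ with relative norm $\fb$. The three degree formulas in \cite[Theorem 2]{Ph} can then be written as one.

\begin{thmA}[Phillips]
Assume {\upshape(H)}. If $\Diff_\Theta(\alpha)=\{\fp\}$ and $\fp$ lies over $p$, then
$$
\deg(\X_{\Theta,\alpha})=\tfrac12\log(p)\cdot\ord_\fp(\alpha\fp\fc^{-1})\cdot\rho(\alpha\fp^{-1}\fc^{-1}).
$$
If $\#\Diff_\Theta(\alpha)>1$, the degree is zero.
\end{thmA}

In general $L$ is not even an $\Oo_F$-module, and we need new local factors. Let $K^1$ be the kernel of $\NN_{K/F}$. For a prime number $\ell$, let $O_\ell(\alpha)$ be the volume of $\{y\in L_\ell:Q(y)=\alpha\}$. The measure is the $K^1_\ell$-invariant one for which the orbits of the maximal compact subgroup have volume $1$.

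Now suppose $\Diff_\Theta(\alpha)=\{\fp\}$, put $q=\NN(\fp)$, and write $V_p=V_\fp\oplus V^\fp$. Define a function $\sigma$ on $F_\fp^\times$ and a Haar measure on $V_\fp$ by
\begin{equation}\label{sigma}
\sigma(\beta)=\sum_{0\leqslant i\leqslant\ord_\fp(\beta\fc^{-1})}q^i,
\qquad
\vol(\Oo_{K,\fp}\,y)=L_\fp(1,\chi)\,q^{-\ord_\fp(Q(y)\fc^{-1})}\quad(y\ne0).
\end{equation}
For $w\in V^\fp$ set
\begin{equation}\label{nu}
\nu(\alpha,w)=\int_{V_\fp}\mathbf 1_{L_p}(y+w)\,\sigma(\alpha-Q(y))\,dy .
\end{equation}
The integrand is locally constant with compact support, so this is a finite sum. Let $O_p'(\alpha)$ be the average of $\nu(\alpha,w)$ over the compact $K^1_p$-orbit $\{w\in V^\fp:Q(w)=\alpha\}$. If $V^\fp=0$, we mean $O'_p(\alpha)=\nu(\alpha,0)$.

\begin{thmB}
Let $\Oo_1,\Oo_2$ and $\Theta$ be arbitrary, and let $\alpha\in F$ be totally positive.\\
{\upshape(a)} If $\#\Diff_\Theta(\alpha)>1$, then $\X_{\Theta,\alpha}$ is empty.\\
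{\upshape(b)} If $\Diff_\Theta(\alpha)=\{\fp\}$, then $\X_{\Theta,\alpha}$ is supported at the unique prime $\fP$ of $K$ over $\fp$, and
$$
\deg(\X_{\Theta,\alpha})=\frac{2^{r+1}|\Theta|}{w_1w_2L(0,\chi)}\cdot\log\NN(\fP)\cdot O'_p(\alpha)\prod_{\ell\ne p}O_\ell(\alpha),
$$
where $r$ is the number of finite primes of $F$ ramified in $K$.
\end{thmB}

The main step is to show that (\ref{nu}) is the normalized length of a local ring of $\X_{\Theta,\alpha}$, at every prime including $2$ (Theorem \ref{length}). We prove that these lengths are additive when a lattice is cut into cosets of a sublattice, and then compute them for very small lattices.

Intersections of Heegner divisors on Shimura curves, which correspond to $\Tr(\alpha)=1$, are computed under various hypotheses in \cite{KR,KRY}. The idea of writing a length as an integral comes from Q.~Li's formula for Lubin--Tate spaces \cite{Li}. Breuil--Kisin modules were used to compute such lengths in \cite{AGHM}.

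\subsection{Eisenstein series}
Let $\Gamma_\fc\subset\SL_2(F)$ consist of the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a,d\in\Oo_F$, $b\in\fa^{-1}$ and $c\in\fa$. Replace the archimedean components of $V$ by positive definite planes, and let $\phi$ be the product of $\mathbf 1_{\widehat L}$ with their Gaussians. Put $\Phi(g,s)=(\omega(g)\phi)(0)|a(g)|^s$. Here $\omega$ is the Weil representation of $\SL_2(\mathbb A_F)$ for the standard additive character, and $|a(g)|$ comes from the Iwasawa decomposition relative to $\mathrm{SO}(2)^2\times\widehat\Gamma_\fc$. Let $E_\Theta(\tau,s)$ be the weight one Eisenstein series attached to $\Phi$, and write $\bq^\alpha=e^{2\pi i\Tr(\alpha\tau)}$.

\begin{thmC}
For arbitrary $\Oo_1,\Oo_2,\Theta$ and totally positive $\alpha$, the $\alpha$-th term in the Fourier expansion of $E'_\Theta(\tau,0)$ is
$$
-\frac{w_1w_2}{|\Theta|}\deg(\X_{\Theta,\alpha})\,\bq^\alpha .
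$$
\end{thmC}

For $B$ split and under (H) this is due to Howard and Yang. The corresponding identity on orthogonal Shimura varieties is proved in \cite{AGHM} outside a finite set of bad primes.

\subsection{Divisor classes}
The theorem of Gross and Zagier exhibits a cycle as the divisor of an algebraic number, and the degree does not record this. So we ask which combinations of the divisors $\X_{\Theta,\alpha}$ on $\X_\Theta$ are principal.

Assume (H), and let $H$ be the compositum of the Hilbert class fields of $K_1$ and $K_2$. Then $\X_\Theta$ is a gerbe over $\Spec(\Oo_H)$, and $\Pic(\X_\Theta)$ is a finite group containing $\Cl(H)$. Let $\Hi$ be the Deligne--Pappas stack over $\ZZ$ of $\fc$-polarized abelian surfaces with an action of $\Oo_F$, and let $\underline\omega$ be the determinant of its Hodge bundle. A \emph{Hilbert modular form of weight one with values in} an abelian group $C$ is a section of $\underline\omega\otimes_\ZZ C$ over $\Hi$. It has a $\bq$-expansion at $\infty$ with coefficients in $C$.

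\begin{thmD}
Assume {\upshape(H)}, and let $\mathscr N_\Theta$ be the line bundle {\upshape(\ref{constant})} on $\X_\Theta$. Then
$$
\Psi=[\mathscr N_\Theta]+\sum_{\alpha\gg0}[\X_{\Theta,\alpha}]\,\bq^\alpha
$$
is the $\bq$-expansion of a Hilbert modular form of weight one with values in $\Pic(\X_\Theta)$.
\end{thmD}

No prime is inverted here. Thus, if a relation $\sum_{\alpha\gg0}c_\alpha a_\alpha=0$ holds among the coefficients of all weight one forms with values in finite groups, then $\sum c_\alpha\X_{\Theta,\alpha}$ is the divisor of an element of $H^\times$. Proposition \ref{generate} shows that the coefficients of $\Psi$ account for a large part of $\Cl(H)$. A link between such class groups and torsion forms of weight one is what modularity lifting in the style of \cite{CG} would predict, but our proof uses no Galois deformations.

The modularity theorems for divisor classes in \cite{Bo,YZZ,HM} have coefficients of characteristic zero, so they say nothing about a finite group. From \cite{YZZ} we take the idea of embedding in a larger Shimura variety and dividing by theta series. To keep the torsion we use the congruence subgroup property, and we compare two embeddings into one smooth family. We do not prove Theorem 4 without (H).

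\subsection{Notation}
A hat denotes tensor product with $\widehat\ZZ$, or closure in the finite adelic points. The bilinear form of a quadratic form is written $[\cdot,\cdot]$. A lattice is \emph{integral} if the quadratic form is integral on it, and \emph{self-dual} if moreover $[\cdot,\cdot]$ is perfect. For a fixed prime $p$ we put $\FF=\overline\FF_p$ and $W=W(\FF)$. The completed maximal unramified extension of a $p$-adic field $E$ is $\breve E$.

\section{Moduli spaces}

For $t\in T(\widehat\QQ)$ put $t^\flat=\bar t_1^{-1}\otimes t_2$. This defines a surjection of tori $T\to K^1$ with kernel $\mathbb G_m$, so $T(\widehat\QQ)$ maps onto $\widehat K^1$.

\begin{lemma}\label{genus}
{\upshape(a)} Replacing a point $z\in\Theta$ by $tz$ preserves $(V,Q)$ and replaces $\widehat L$ by $t^\flat\widehat L$.\\
{\upshape(b)} Every genus is stable under $\Gal(\overline K/K)$.\\
{\upshape(c)} Under {\upshape(H)}, the stacks $\X_\Theta$ and the ideals $\fa$ are those of \cite{Ph}. Each $\X_\Theta$ is connected, and $|\Theta|=h_1h_2$, where $h_j$ is the class number of $K_j$.
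\end{lemma}

\begin{proof}
(a) The pair $tz$ is quasi-isogenous to $z$, and its Tate modules are those of $z$ multiplied by $t_1$ and $t_2$. Since $t_1$ and $t_2$ have equal norms, both principal polarizations are scaled by the same rational number. So $\deg^*$ is unchanged.

(b) By the theory of complex multiplication, Galois acts through the elements $(\NN_{K/K_1}s,\NN_{K/K_2}s)$ with $s\in\widehat K^\times$. These lie in $T(\widehat\QQ)$.

(c) Phillips's stack of CM pairs is \'etale over $\Oo_K$ and finite over $\mathscr M^B\times\mathscr M^B$, so it equals $\X$. The complex points of his substacks are the orbits of the free action of $\Cl(K_1)\times\Cl(K_2)$, by \cite[\S3.3]{Ph}. The two Hilbert class fields are linearly disjoint, since they ramify at disjoint sets of primes. Hence $\Gal(\overline K/K)$, and therefore $T(\widehat\QQ)$, is transitive on each orbit. The equality $\fa=\fa_\Theta$ follows from \cite[Proposition 5.2]{Ph}.
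\end{proof}

Fix primes $\fP\mid\fp\mid p$ of $K$, $F$, $\QQ$, put $E=K_\fP$, and embed $\overline K$ over $K$ in an algebraic closure of $\breve E$. A point $z\in\Theta$ gives a pair $(A_1,A_2)$ over the ring of integers $R$ of any sufficiently large finite extension of $\breve E$. Let $e_R$ be the degree of this extension and $G_R$ its absolute Galois group. Let $\varepsilon:G_R\to\Oo_E^\times$ be the Lubin--Tate character, and set $\VV=\Hom_{\Oo_B}(A_{1,\FF},A_{2,\FF})\otimes\QQ$.

\begin{lemma}\label{reduction}
If $\fp$ splits in $K$, then $\VV=0$. Otherwise $\VV$ is a totally positive definite Hermitian line, and $\VV_\ell\cong V_\ell$ for $\ell\neq p$. In that case $G_R$ acts on $V_\fp$ through $\varepsilon/\bar\varepsilon$ and acts trivially on $V^\fp$.
\end{lemma}

\begin{proof}
The prime $\fp$ is nonsplit if and only if the decomposition group of $p$ contains complex conjugation, that is, if and only if $p$ splits in neither $K_j$. Each $A_j$ is isogenous to the square of an elliptic curve with CM by $K_j$. As $K_1\ne K_2$, the two reductions are isogenous exactly when both are supersingular, which is the same condition. In that case $\Hom(A_{1,\FF},A_{2,\FF})\otimes\QQ_\ell$ is the space of all maps of rational Tate modules, and we take $B$-invariants.

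The group $G_R$ acts on $T_pA_j$ by the Lubin--Tate character of $K_{j,p}$. This is $\NN_{K/K_j}(s)$, where $s\in K_p^\times$ equals $\varepsilon$ at $\fP$ and $1$ elsewhere. Finally $(\NN_{K/K_1}s,\NN_{K/K_2}s)^\flat=s/\bar s$.
\end{proof}

For $0\ne f\in\VV$, let $\nu_z(f)$ be $1/e_R$ times the length of the largest quotient of $R$ over which $f$ lifts to a homomorphism. It is independent of $R$, and it is zero if $f$ is not a homomorphism over $\FF$.

\begin{lemma}\label{mass}
The contribution of $\fP$ to $\deg(\X_{\Theta,\alpha})$ is
$$
\frac{\log\NN(\fP)}{w_1w_2}\sum_{z\in\Theta}\ \sum_{f\in\VV,\ Q(f)=\alpha}\nu_z(f).
$$
\end{lemma}

\begin{proof}
Over $\Oo_{\breve E}$, the stack $\X_\Theta$ is the disjoint union of the quotients $[\Spec(R_{\bar z})/\Aut(\bar z)]$. Here $\bar z$ runs over its $\FF$-points, and the completed local ring $R_{\bar z}$ is a discrete valuation ring. The points $z$ that specialize to $\bar z$ therefore satisfy $\sum_z|\Aut(z)|^{-1}=e_{R_{\bar z}}/|\Aut(\bar z)|$, and $|\Aut(z)|=w_1w_2$. The local ring of $\X_{\Theta,\alpha}$ at $(\bar z,f)$ has length $e_{R_{\bar z}}\nu_z(f)$. Now apply the orbit-stabilizer formula to the action of $\Aut(\bar z)$ on the set of $f$.
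\end{proof}

\section{Deformation theory}

This section computes $\nu_z(f)$. Until \S\ref{pairs}, $E/E_0$ is any quadratic extension of $p$-adic fields, and $R$, $e_R$, $G_R$, $\varepsilon$ are as above.

\subsection{Breuil--Kisin modules}
Let $\varpi$ be a uniformizer of $R$, and let $\cE\in W[u]$ be its minimal polynomial, scaled so that $\cE(0)=p$. Put $\fS=W[[u]]$, with Frobenius $\varphi(u)=u^p$. Kisin \cite[Theorem 1.2.1]{Ki} constructs a fully faithful tensor functor $\Lambda\mapsto\fM(\Lambda)$. It takes lattices in crystalline representations of $G_R$ to finite free $\fS$-modules $\fM$ with a semilinear map $\varphi:\fM\to\fM[1/\cE]$, and has the following properties.
\begin{enumerate}
\item[(K1)] The module $\fM^\varphi$ generated by $\varphi(\fM)$ is free and agrees with $\fM$ after inverting $\cE$. Their relative position at $(\cE)$ is given by the Hodge--Tate weights.
\item[(K2)] There is a canonical $\varphi$-equivariant isomorphism between $\fM(\Lambda)$ and $\Lambda\otimes\fS$ after base change to a discrete valuation ring that is faithfully flat over $\fS_{(p)}$, with uniformizer $p$ and residue field $\FF((u))^{\rm sep}$.
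\item[(K3)] $(\fM(\Lambda)/u)[1/p]=D_{\rm cris}(\Lambda[1/p])$.
\end{enumerate}
Free $\fS$-lattices that agree at all primes of height one are equal. So $\fM(\Lambda)$ is the only free lattice in $\fM(\Lambda)[1/p]$ satisfying (K2). If the ring of integers $\Oo$ of a $p$-adic field acts on $\Lambda$, then $\fM(\Lambda)$ is free over the regular semilocal ring $\Oo\otimes_{\ZZ_p}\fS$. Indeed, it is projective by the Auslander--Buchsbaum formula and has constant rank by (K2).

Put $U=\Lambda[1/p]$ and $\DD(U)=D_{\rm cris}(U)^{\varphi=1}$, which contains $U^{G_R}$. Since $\cE$ is a unit in $W[1/p][[u]]$, each $x\in\DD(U)$ has a unique $\varphi$-invariant lift $\tilde x\in\fM(\Lambda)\otimes_\fS W[1/p][[u]]$. Define
$$
n_\Lambda(x)=\sup\{n\geqslant0:\ \tilde x\text{ is congruent modulo }u^n\text{ to an element of }\fM(\Lambda)\}.
$$
By full faithfulness this is finite unless $x\in U^{G_R}$.

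\begin{lemma}\label{criterion}
Let $G_1,G_2$ be $p$-divisible groups over $R$. Let $\Lambda\subset\Hom(T_pG_1,T_pG_2)$ be a stable sublattice such that $\fM(\Lambda)$ is a direct summand of the $\fS$-module $\fM(\Hom(T_pG_1,T_pG_2))$. A quasi-homomorphism $x\in\DD(\Lambda[1/p])$ of the special fibers lifts to a homomorphism over $R/\varpi^n$ if and only if $n\leqslant n_\Lambda(x)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 6.6]{La1}, for every $p$ the category of $p$-divisible groups over $R/\varpi^n$ is equivalent to that of Breuil windows over $\fS/u^n$, compatibly with change of $n$. Up to duality and twist, the window of a group over $R$ is Kisin's module of its Tate module, and (K3) recovers its Dieudonn\'e module; see \cite{La2} and \cite[Theorem 2.1.1]{AGHM}. So the homomorphisms over $R/\varpi^n$ are the $\varphi$-invariant elements of $\fM(\Hom(T_pG_1,T_pG_2))/u^n$. The only candidate lifting $x$ is $\tilde x$ modulo $u^n$, and its integrality can be tested in a direct summand.
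\end{proof}

\subsection{Neighboring lattices}

\begin{lemma}\label{neighbor}
Let $\wp\in\{p,\cE\}$. Let $\fM,\fM'$ be free self-dual quadratic $\fS$-lattices with $\fM[1/\wp]=\fM'[1/\wp]$, such that $\fM'/(\fM\cap\fM')$ has length one at $(\wp)$. Then there are a hyperbolic pair $e,f$ and a submodule $\mathfrak U$ orthogonal to it with
$$
\fM=\fS e\oplus\fS f\oplus\mathfrak U,\qquad\fM'=\fS\wp^{-1}e\oplus\fS\wp f\oplus\mathfrak U .
$$
\end{lemma}

\begin{proof}
The image of $\wp\fM'$ in $\fM/\wp\fM$ is isotropic of rank one. Saturate it over the discrete valuation ring $\fS/\wp$. Since the quadric is smooth, a generator lifts to a primitive isotropic $e\in\fM$, which we complete to a hyperbolic pair. It suffices to check the formula for $\fM'$ at $(\wp)$. There $\fM\cap\fM'=\{y\in\fM:\wp\mid[y,e]\}$, and $\fM'$ is generated by this module and an element $\wp^{-1}e+m$ with $m\in\fM$. Integrality of the quadratic form on that element forces $\wp\mid[m,e]$. Hence $\wp^{-1}e\in\fM'$.
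\end{proof}

Let $U$ be a crystalline representation with an invariant nondegenerate quadratic form and Hodge--Tate weights $1,0,\dots,0,-1$. If $\Lambda\subset U$ is stable and self-dual, then $\fM(\Lambda)$ is self-dual by (K2), and so is $\fM(\Lambda)^\varphi$.

\begin{proposition}\label{additive}
Let $\Lambda,\Lambda'\subset U$ be stable self-dual lattices with $[\Lambda:\Lambda\cap\Lambda']=p$, and let $w\in\Lambda\smallsetminus\Lambda'$ be $G_R$-invariant. If $x\in\DD(U)\smallsetminus U^{G_R}$ and $[x,w]\in\ZZ_p$, then
$$
n_\Lambda(x)=\sum_{i=0}^{p-1}n_{\Lambda'}(x-iw).
$$
\end{proposition}

\begin{proof}
Write $\fM=\fM(\Lambda)$ and $\fM'=\fM(\Lambda')$ as in Lemma \ref{neighbor}, with $\wp=p$. Define surjections $\partial:\fM\to\FF[[u]]$ and $\partial':\fM'\to\FF[[u]]$ by reducing $[y,e]$ and $[y,pf]$ modulo $p$. Both have kernel $\mathfrak N=\fM\cap\fM'$, and $b=\partial(w)$ is nonzero by (K2).

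Since $\varphi(\mathfrak N)\subset\mathfrak N[1/\cE]$, there is a $\mu\in\FF((u))$ with $\partial(\varphi y)=\mu\,\partial(y)^p$ for all $y\in\fM$. Taking $y=w$ gives $\mu=b^{1-p}$. On $\fM'$ we have $[y,pw]\equiv b\,\partial'(y)$ modulo $p$, so the corresponding multiplier for $\partial'$ is $\mu'=b^{p-1}$.

By (K1) and Lemma \ref{neighbor}, the module $\fM+\fM^\varphi$ is free, and equals $\fM+\fS\cE^{-1}v$ with $v\in\fM$ primitive. Put $c=\partial(\cE^{-1}v)$. Applying $\partial$ gives
\begin{equation}\label{cmu}
\FF[[u]]+\mu\FF[[u]]=\FF[[u]]+c\,\FF[[u]].
\end{equation}
Put $n=n_\Lambda(x)$ and suppose $n\geqslant1$. Choose $x_0\in\fM$ congruent to $\tilde x$ modulo $u^n$. Then $\tilde x\equiv\varphi(x_0)$ modulo $u^{n+1}$, so
$$
\varphi(x_0)=x_0+u^n(h\cE^{-1}v+x_1),\qquad h\in\fS,\quad x_1\in\fM .
$$
As $\cE(0)=p$ and $n$ is maximal, $h$ is a unit. With $\xi=\partial(x_0)$ we obtain
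\begin{equation}\label{star}
\mu\xi^p-\xi=u^n(hc+\partial(x_1)).
\end{equation}

The same discussion applies to $\fM'$ and $x'=x-iw$ whenever $n'=n_{\Lambda'}(x')\geqslant1$. We claim that the resulting $\xi'=\partial'(x'_0)$ is divisible by $u^{n'}$. If $b$ is a unit, this holds because $[\tilde x',pw]$ is a constant in $p\ZZ_p$. If $b$ is not a unit, then $u\mid\mu'$. The analogues of (\ref{cmu}) and (\ref{star}) then give $u^{n'}\mid\xi'(1-\mu'\xi'^{p-1})$, which proves the claim.

Thus $n_{\Lambda'}(x')$ is the largest $m$ for which $\tilde x'$ is congruent modulo $u^m$ to an element of $\mathfrak N$. It vanishes if $n=0$. Otherwise
$$
n_{\Lambda'}(x-iw)=\min\{n,\ord_u(\xi-ib)\},\qquad\prod_{i=0}^{p-1}(\xi-ib)=\mu^{-1}(\mu\xi^p-\xi).
$$
If $b$ is a unit, the product is divisible by $u^n$ by (\ref{cmu}) and (\ref{star}), and only one factor is a nonunit. If $b$ is not a unit, then $\ord_uc=\ord_u\mu<0$, so the product has order exactly $n$. In both cases the minima add up to $n$.
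\end{proof}

\subsection{Quasi-canonical liftings}
Let $\pi$ be a uniformizer of $E_0$, $q$ the size of its residue field, and $\mathfrak d$ its different. Formal modules below are one-dimensional formal $\Oo_{E_0}$-modules of height two. The next lemma is in the spirit of \cite{Ke}.

\begin{lemma}\label{equal}
Let $X$ and $G_\FF$ be formal modules over $\FF$, and let $G$ over $\FF[[t]]$ be the universal deformation of $G_\FF$ to $\FF$-algebras. An isogeny $f:X\to G_\FF$ of degree $q^j$ lifts to a map from the constant deformation of $X$ to $G$ modulo $t^n$ if and only if $n\leqslant1+q+\dots+q^j$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all $X$ at once. The case $j=0$ is the universal property. Write $[\pi]_G(Z)=g(Z^q)$. Then $g:G^{(q)}\to G$ is a homomorphism, and $g'(0)$ is a uniformizer.

Suppose $f$ lifts modulo $t^n$ and no further, and lift it to a power series $\tilde f$ over $\FF[[t]]$. The failure of $\tilde f$ to respect addition and scalars is $t^nc$ modulo $t^{n+1}$, where $c$ is a symmetric cocycle on $X$. Such a cocycle is a coboundary exactly when the map lifts one step further, so $c$ is not a coboundary. Raise the coefficients of $\tilde f$ to the $q$-th power. Since $2qn\geqslant qn+2$, the failure of $g\circ\tilde f^{(q)}:X^{(q)}\to G$ is $g'(0)t^{qn}c^{(q)}$ modulo $t^{qn+2}$. So $g_\FF\circ f^{(q)}$ lifts modulo $t^{qn+1}$ and no further. Every isogeny of degree $q^{j+1}$ to $G_\FF$ has this form, because it factors through the isogeny $g_\FF$ of degree $q$.
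\end{proof}

Let $(U_0,Q)$ be a Hermitian line for $E/E_0$ on which $G_R$ acts by $\varepsilon/\bar\varepsilon$. We regard it as a quadratic space over $\QQ_p$ by means of $\Tr Q$. Write $\End_{E_0}(E)=E\iota\oplus E$, where $\iota$ is conjugation and $E$ is the rational Tate module of the Lubin--Tate group $G_0$ of $E$. For a suitable $\gamma\in E_0^\times$ we may identify
$$
(U_0,Q)=(E\iota,\gamma\det).
$$
The algebra $\DD(\End_{E_0}(E))=\DD(U_0)\oplus E$ is the quaternion division algebra of $E_0$-linear quasi-endomorphisms of $G_{0,\FF}$. The induced form on it, again written $Q$, is $\gamma\Nrd$. In particular, $\DD(U_0)$ represents exactly those elements of $E_0^\times$ that $U_0$ does not.

Define $\sigma$ and $dy$ as in (\ref{sigma}), with $\mathfrak d^{-1}$ in place of $\fc$.

\begin{theorem}\label{local}
Let $U_1$ be a quadratic space over $\QQ_p$ with trivial Galois action, and let $\Lambda\subset U_0\oplus U_1$ be any self-dual lattice. Let $0\ne x\in\DD(U_0)$ and $w\in U_1$. For all sufficiently large $R$,
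$$
n_\Lambda(x+w)=e_R\int_{U_0}\mathbf 1_\Lambda(y+w)\,\sigma(Q(x)-Q(y))\,dy .
$$
\end{theorem}

\begin{proof}
The projection of $\Lambda$ to $U_1$ is the dual of $\Lambda\cap U_1$. If $w$ is not in it, then $x+w$ pairs non-integrally with an invariant vector of $\Lambda$, and both sides vanish. So assume that $\{y:y+w\in\Lambda\}$ is a coset $y_0+M_0$, where $M_0=\Lambda\cap U_0$. The argument uses finitely many integral lattices $M\subset U_0$. We take $R$ so large that $G_R$ preserves each of them and acts trivially on $M^\vee/M$.

\emph{Step 1: dependence on the coset.} Let $M\subset U_0$ be integral and $y\in M^\vee$. Choose a self-dual $\Lambda_1\subset U_0\oplus U_1'$, with trivial action on $U'_1$, such that $\Lambda_1\cap U_0=M$. Choose $w_1\in U_1'$ with $y+w_1\in\Lambda_1$. The lattice $\Lambda_1$ is stable, and we put
$$
n(y+M)=n_{\Lambda_1}(x+w_1).
$$
One possible choice is
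\begin{equation}\label{double}
\Lambda_M=\{(y_1,y_2)\in M^\vee\times M^\vee:y_1-y_2\in M\},\qquad w_1=(0,y),
\end{equation}
where the second factor has the opposite form and trivial action.

The number $n(y+M)$ is independent of the choices. Indeed, it does not change if we add an invariant vector of $\Lambda_1$ to $w_1$, or add to $\Lambda_1$ a self-dual summand with trivial action. After adding such summands, any two choices of $\Lambda_1$ are isometric. By Witt's theorem for primitive sublattices of a self-dual lattice \cite{Kn1}, valid also for $p=2$, there is an isometry that is the identity on $M$. It is equivariant, since $G_R$ acts trivially on $M^\perp$.

\emph{Step 2: additivity.} Let $M'\subset M$ have index $p$, and let $m\in M\smallsetminus M'$. Then $\Lambda_M\cap\Lambda_{M'}$ has index $p$ in $\Lambda_M$. Apply Proposition \ref{additive} to $(x,y)$ and the invariant vector $(0,m)$. It gives $n(y+M)=\sum_in(y-im+M')$. By iteration, $n(y_0+M_0)$ is the sum of the $n(y+M)$ over the cosets contained in $y_0+M_0$, for any sublattice $M\subset M_0$.

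\emph{Step 3: small cosets.} For a large integer $a$, put $s=2a-\ord(\gamma\mathfrak d)$ and $\Oo_{(s)}=\Oo_{E_0}+\pi^s\Oo_E$. The lattice
$$
\Lambda_1=\Hom_{\Oo_{E_0}}(\Oo_E,\pi^{-a}\Oo_{(s)})\subset E\iota\oplus E
$$
is self-dual for $\Tr(\gamma\det)$. It meets $U_0$ in $M=\pi^{s-a}\Oo_E\iota$, which shrinks to $0$ as $a$ grows. By (\ref{sigma}),
$$
\vol(M)=[\Oo_E^\times:\Oo_{(s)}^\times]^{-1}.
$$
Let $y=\beta\iota$ range over the compact set $y_0+M_0$. The map $y+\bar\beta$ is $z\mapsto\Tr_{E/E_0}(\bar\beta z)$, so it lies in $\Lambda_1$ once $a$ is large. Hence $n(y+M)=n_{\Lambda_1}(x+\bar\beta)$, and $Q(x+\bar\beta)=Q(x)-Q(y)$.

Let $G_s$ be the formal module quasi-isogenous to $G_0$ with Tate module $\pi^{-a}\Oo_{(s)}$. The quasi-isogeny has degree $q^{2a-s}$. So $x+\bar\beta:G_{0,\FF}\to G_{s,\FF}$ has degree $q^j$, where $j=\ord((Q(x)-Q(y))\mathfrak d)$. It is a homomorphism if and only if $j\geqslant0$. Both Kisin modules are free over $\Oo_{E_0}\otimes\fS$, so Lemma \ref{criterion} applies to $\Lambda_1$.

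By \cite[Proposition 5.3]{Gr}, the quasi-canonical lifting $G_s$ is defined over an extension of $\breve E$ of degree $[\Oo_E^\times:\Oo_{(s)}^\times]$, and its deformation parameter $t$ is a uniformizer there. So $t$ has valuation $e_R\vol(M)$ in $R$. Modulo $\varpi^{e_R}$ the ring $R$ is an $\FF$-algebra and $G_0$ is constant. Lemma \ref{equal} therefore gives
$$
n(y+M)=e_R\vol(M)\,\sigma(Q(x)-Q(y)),
$$
provided the right side is less than $e_R$. The function $\sigma(Q(x)-Q(y))$ is locally constant on $y_0+M_0$. For large $a$ it is thus constant on cosets of $M$, and the proviso holds for every $y$. Summing over cosets as in Step 2 finishes the proof.
\end{proof}

\subsection{Deformations of CM pairs}\label{pairs}
Return to Lemma \ref{reduction} with $\fp$ nonsplit, and take $E_0=F_\fp$ and $U_0=V_\fp$. Dieudonn\'e theory gives an isometric injection, and hence by dimension an isomorphism,
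\begin{equation}\label{nearby}
\VV_p\cong\DD(V_p)=\DD(V_\fp)\oplus V^\fp .
\end{equation}

\begin{theorem}\label{length}
If $f\in\VV$ satisfies $Q(f)=\alpha$, then $\Diff_\Theta(\alpha)=\{\fp\}$ and $\nu_z(f)=\nu(\alpha,w)$, where $w$ is the component of $f$ in $V^\fp$.
\end{theorem}

\begin{proof}
The first assertion follows from (\ref{nearby}) and Lemma \ref{reduction}. By the Serre--Tate theorem we may compute $\nu_z(f)$ on $p$-divisible groups.

Suppose $p\nmid d_B$. Then $L_p$ is self-dual, and by Morita equivalence it is an equivariant direct summand of $\Hom(T_pA_1,T_pA_2)$. Lemma \ref{criterion} and Theorem \ref{local} give the result.

Suppose $p\mid d_B$. Now $\Oo_{j,p}$ is a discrete valuation ring. We can write $T_pA_j=P_j\otimes_{\Oo_{j,p}}T_j$, where $T_j$ is the Lubin--Tate module of $K_{j,p}$ and $P_j$ is an $\Oo_B\otimes\Oo_{j,p}$-module with trivial Galois action. The module $\fM(T_j)$ is free of rank one over $\Oo_{j,p}\otimes\fS$. Frobenius multiplies a generator by $c_j^{-1}$, where $c_j\in\Oo_{j,p}\otimes\fS$ has norm $\cE$ up to a unit. Hence
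\begin{equation}\label{explicit}
\fM(L_p)\cong\Hom_{\Oo_B}(P_1,P_2)\otimes\fS,\qquad\text{with Frobenius }c_2^{-1}c_1(1\otimes\varphi).
\end{equation}
Here $c_1$ acts by precomposition and $c_2$ by postcomposition. This module is a direct summand of $\Hom(P_1,P_2)\otimes\fS$. So $e_R\nu_z(f)=n_{L_p}(f)$ by Lemma \ref{criterion}. There are two cases.

First let $p$ be unramified in some $K_j$. Then $K/F$ is unramified above $p$, and $L_p$ is self-dual for $\Tr(Q/\beta)$, where $\beta$ generates $\fa\Oo_{F,p}$. The number $n_{L_p}(f)$ does not depend on the form. Theorem \ref{local} for the form $Q/\beta$ gives (\ref{nu}).

Now let $p$ ramify in both fields, so that $\fc=\fD^{-1}$ at $p$. The group $A=L_p^\vee/L_p$ is killed by the uniformizers of both $\Oo_{j,p}$. The description (\ref{explicit}) also applies to $L_p^\vee$, which is $L_p$ divided by either uniformizer. Thus $c_j$ acts on the free $\FF[[u]]$-module $\mathfrak A=\fM(L_p^\vee)/\fM(L_p)$ through its image in $\FF[[u]]$. The square of this image is $\cE$ times a unit, for both $j$. So $c_2^{-1}c_1$ acts by a unit.

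It follows that $\mathfrak A$ has a $\varphi$-invariant basis, and (K2) identifies $\mathfrak A$ with $A\otimes\FF[[u]]$. The fiber product $\fM(L_p^\vee)\times_{\mathfrak A}(L_p^\vee\otimes\fS)$ is an extension of $L_p^\vee\otimes\fS$ by $\fM(L_p)$, and so is free. By (K2) it equals $\fM(\Lambda)$, where $\Lambda$ is the self-dual lattice obtained from $L_p$ by the construction (\ref{double}). Therefore $\fM(L_p)$ is a direct summand of $\fM(\Lambda)$, and $n_{L_p}(f)=n_\Lambda(f,0)$. Since $\Lambda\cap V_p=L_p$, Theorem \ref{local} again gives (\ref{nu}).
\end{proof}

\section{Final formula}

\begin{proof}[Proof of Theorem {\upshape 2}]
Part (a) and the assertion about the support follow from Lemma \ref{reduction} and Theorem \ref{length}. Suppose $\Diff_\Theta(\alpha)=\{\fp\}$. Then $\VV$ represents $\alpha$ everywhere locally, hence globally. The solutions form a single orbit $K^1f$.

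On $\widehat K^1f$, let $\phi^\sharp$ be the product of the functions $\mathbf 1_{L_\ell}$, $\ell\ne p$, with $\nu(\alpha,w)$. By Lemma \ref{genus}(a) and Theorem \ref{length}, the inner sum in Lemma \ref{mass} at the point $tz$ is $\sum_{\delta\in K^1}\phi^\sharp((t^\flat)^{-1}\delta f)$. Its average over $\Theta$ is therefore
$$
\frac1{\vol(\widehat K^1/K^1)}\int_{\widehat K^1}\phi^\sharp(t^{-1}f)\,dt=\frac{O'_p(\alpha)\prod_{\ell\neq p}O_\ell(\alpha)}{\vol(\widehat K^1/K^1)},
$$
where the maximal compact subgroup has volume $1$. The class number formula for the norm one torus, whose Tamagawa number is $2$ \cite{On}, reads $\vol(\widehat K^1/K^1)=2^{-r-1}L(0,\chi)$.
\end{proof}

\begin{remark}
Under (H) we recover Theorem 1. Here $r=0$, $|\Theta|=h_1h_2$ and $L(0,\chi)=4h_1h_2/(w_1w_2)$, so the leading constant is $\frac12$. Also $\NN(\fP)=p^2$. If the odd integer $m=\ord_\fp(\alpha\fc^{-1})$ is positive, then
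$$
\int_{L_\fp}\sigma(\alpha-Q(y))\,dy=\frac q{q+1}\sum_{i=0}^mq^{i-2\lceil i/2\rceil}=\frac{m+1}2 ,
$$
and otherwise the integral vanishes. The factors at the other primes of $F$ multiply to $\rho(\alpha\fp^{-1}\fc^{-1})$ when $m>0$.
\end{remark}

\begin{proof}[Proof of Theorem {\upshape 3}]
Write $\mathbf 1_{\widehat L}$ as a finite sum of products $\prod_v\phi_v$ over the finite places of $F$. For each product, the $\alpha$-th Fourier term is a product of local Whittaker integrals $W_v(s)$, almost all equal to $L_v(s+1,\chi)^{-1}$. Let $\gamma_v$ be the Weil indices. Their product is $-1$, because $V$ was changed at exactly one place. At $s=0$ the two real places contribute $(2\pi)^2\gamma_{\infty_1}\gamma_{\infty_2}\bq^\alpha$.

Let $v$ be finite, with residue cardinality $q$. Put $e=\ord_v\fa$, and let $\mathfrak f$ be the conductor of $\chi$. For $g=\left(\begin{smallmatrix}0&-1\\1&b\end{smallmatrix}\right)$ we have
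$$
|a(g)|^s=\max(q^e,|b|)^{-s}=(1-q^{-s})\sum_{i\geqslant e}q^{-is}\mathbf 1_{|b|\leqslant q^i}.
$$
Integrating over $b$ gives
$$
W_v(s)=\gamma_v\NN(\fD_v)^{-1/2}(1-q^{-s})\sum_{i\geqslant e}q^{i(1-s)}\int_{\ord_v((Q(y)-\alpha)\fD)\geqslant i}\phi_v(y)\,d'y .
$$
Here $d'y$ is the self-dual measure, which gives $\Oo_{K,v}y$ the volume $\NN(\mathfrak f_v)^{-1/2}q^{-\ord_v(Q(y)\fD)}$. Put $C_v=\gamma_v\NN(\fD_v\mathfrak f_v)^{-1/2}L_v(1,\chi)^{-1}$, and let $e_v$ be the ramification index of $K/F$ at $v$.

If $v\notin\Diff_\Theta(\alpha)$, then $q^i$ times the integral is eventually constant. The norm maps $\Oo_{K,v}^\times$ onto a subgroup of index $e_v$ in $\Oo_{F,v}^\times$. It follows that $W_v(0)$ is $e_vC_v$ times the integral of $\phi_v$ over $\{Q(y)=\alpha\}$, for the measure used in $O_\ell(\alpha)$.

If $v\in\Diff_\Theta(\alpha)$, the sum over $i$ is finite. Then $W_v(0)=0$ and
$$
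W'_v(0)=C_v\log(q)\int_{V_v}\phi_v(y)\,\sigma(\alpha-Q(y))\,dy,
$$
with $dy$ as in (\ref{sigma}).

So the derivative vanishes if $\#\Diff_\Theta(\alpha)>1$. If $\Diff_\Theta(\alpha)=\{\fp\}$, we use $\log q=\frac12e_\fp\log\NN(\fP)$ and $L(0,\chi)=\pi^{-2}\NN(\fD\mathfrak f)^{1/2}L(1,\chi)$. The $\alpha$-th term of the derivative becomes
$$
-\frac{2^{r+1}}{L(0,\chi)}\log\NN(\fP)\,O'_p(\alpha)\prod_{\ell\ne p}O_\ell(\alpha)\,\bq^\alpha .
$$
Now compare with Theorem 2.
\end{proof}

\section{Divisor classes}

Assume (H) from now on. Then $K/F$ is unramified at all finite places, and $L$ is an invertible $\Oo_K$-module with a perfect $\fc$-valued form. By \cite[Theorem 3.19]{Ph}, the stack $\X_\Theta$ is isomorphic to the stack of pairs $(E_1,E_2)$ of CM elliptic curves. Under this isomorphism $A_j=M_j\otimes_{\Oo_j}E_j$, for fixed $\Oo_B\otimes\Oo_j$-modules $M_j$.

Since $\Pic(\X_\Theta)$ is finite, it suffices to prove that $\lambda(\Psi)$ is modular for each homomorphism $\lambda:\Pic(\X_\Theta)\to\ZZ/p^n$. Fix $\lambda$ and an embedding $W\subset\CC$. Choose a large prime $\ell\neq p$ that splits completely in the Hilbert class field of $H$, and put $\mathscr S=\X_\Theta[1/\ell]$. The primes of $H$ above $\ell$ are principal, so $\Pic(\mathscr S)=\Pic(\X_\Theta)$.

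\subsection{Theta series}
For $m\geqslant3$ prime to $p$, let $\Hi(m)\to\Hi_W$ be the finite \'etale Galois cover whose complex points are the quotient of two upper half planes by the principal congruence subgroup $\Gamma_\fc(m)$. We use three standard facts.
\begin{itemize}
\item The scheme $\Hi(m)$ is a flat local complete intersection over $W$, and its fibers are geometrically integral surfaces \cite[\S2]{DP}.
\item A form over $W/p^n$ is determined by its $\bq$-expansion. A complex form with coefficients in $W$ is defined over $W$ \cite{Ra,DP}.
\item Adding finitely many cusps gives a projective $W$-scheme, on which $\underline\omega$ is ample and to which modular forms extend \cite{Ch}.
\end{itemize}

The standard Hermitian plane $K^2$ is hyperbolic at every finite place. So it contains an $\Oo_K$-lattice $P$ on which the totally positive form $Q$ is $\fc$-valued and perfect. For $e,k\geqslant1$ and a $\ZZ$-valued function $\xi$ on $\ell^{-e}P^k/\ell^eP^k$, put
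$$
\theta_\xi=\sum_{x\in\ell^{-e}P^k}\xi(x)\,\bq^{Q(x)} .
$$
This is a form of weight $2k$ on $\Hi(\ell^{2e})$.

\begin{lemma}\label{basepoint}
For some $e$, the forms $\theta_\xi$ with $k=1$ have no common zero on the compactification of $\Hi(\ell^{2e})_\FF$.
\end{lemma}

\begin{proof}
The theta series of $P$ itself has level one and is nonzero modulo $p$. At each cusp its expansion is a constant times the theta series of a lattice. That constant is then a unit, so no cusp is a common zero.

Suppose there are common zeros for every $e$. The zero loci form an inverse system with finite transition maps. So there is a surface $A_0$ over $\FF$, with full $\ell$-adic level structure, at which all the $\theta_\xi$ vanish.

For any $\fc$-polarized $A$, the abelian variety $P\otimes_{\Oo_F}A$ is principally polarized. For $A=\CC^2/(\Oo_F\tau+\fa^{-1})$ it is $(P\otimes_\ZZ\CC)/(P\tau+\fa^{-1}P)$. For $a,b\in\ell^{-e}P\times\ell^{-e}\fa^{-1}P$, consider
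$$
\theta[a,b]=\sum_{x\in a+P}e^{2\pi i\Tr[x,b]}\,\bq^{Q(x)} .
$$
This is a $W$-linear combination of the $\theta_\xi$. Up to a nowhere vanishing factor it is Riemann's theta function at $a\tau+b$. So wherever it vanishes, the torsion point $a\tau+b$ lies on a symmetric theta divisor.

Call $(a,b)$ \emph{good} if $a$ is the unique element of $a+P$ minimizing $\Tr Q$. Then $\theta[a,b]$ has a root of unity as a coefficient, so its divisor is flat over $W$. Hence $A_0$ lifts to a point of this divisor in characteristic zero. By specialization, the torsion point of $P\otimes A_0$ labeled by $(a,b)$ lies on one of the finitely many symmetric theta divisors of $P\otimes A_0$.

Every $a$ near $0$ in the compact torus $(P\otimes\mathbb R)/P$ gives good pairs. So finitely many translates of the good points cover all the $\ell$-power torsion of $P\otimes A_0$. This torsion is Zariski dense, and we have a contradiction.
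\end{proof}

Fix such an $e$. Let $\mathcal D$ be the set of all differences $\theta_\xi-\theta_{g\xi}$, where $k\geqslant2$ and $g\in\SU(P^k/\ell^{2e}P^k)$.

\begin{lemma}\label{differences}
The forms in $\mathcal D$ have only finitely many common zeros on $\Hi(\ell^{2e})_\FF$.
\end{lemma}

\begin{proof}
Since $\ell$ splits completely in $K$, the group $\SU(P^k/\ell^{2e}P^k)$ is a product of two copies of $\SL_{2k}(\ZZ/\ell^{2e})$. Each copy acts on pairs consisting of a vector and a covector, and every such pair can be moved into the first two coordinates. So the number of orbits on $\ell^{-e}P^k/\ell^eP^k$ is bounded independently of $k$.

Suppose all of $\mathcal D$ vanishes on an integral curve $Z$. Then for each $k\geqslant 2$ the restrictions of the $\theta_\xi$ to $Z$ span a space of bounded dimension. By Lemma \ref{basepoint} and ampleness, the series with $k=1$ define a finite map from the compactification to a projective space. So some ratio $\theta_{\xi_1}/\theta_{\xi_0}$ is nonconstant on $Z$. The $k+1$ products $\theta_{\xi_0}^i\theta_{\xi_1}^{k-i}$ are then theta series of $P^k$ that are linearly independent on $Z$. This is impossible for large $k$.
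\end{proof}

\subsection{An auxiliary moduli space}

\begin{lemma}\label{surfaces}
Over $\X_\Theta$ there are abelian surfaces $C_1,C_2$ with actions of $\Oo_K$, and quasi-polarizations inducing complex conjugation on $K$, with the following properties.\\
{\upshape(a)} There is an isomorphism $\Hom_{\Oo_K}(C_1,C_2)\cong\Hom_{\Oo_B}(A_1,A_2)$ taking $f^t\circ f$ to $Q(f)$. It is valid after any base change, and also on homology.\\
{\upshape(b)} The CM types are $\{\varsigma,c\}$ and $\{\varsigma,1\}$, where $\varsigma$ generates $\Gal(K/K_2)$ and $c$ is complex conjugation.\\
{\upshape(c)} The quasi-polarizations identify $C_j^\vee$ with $\fb_j^{-1}\otimes C_j$, for fractional ideals $\fb_1$ and $\fb_2=\fc\fb_1$ of $F$.
\end{lemma}

\begin{proof}
The group $\Hom(A_1,A_2)$ is the tensor product over $\Oo_K=\Oo_1\otimes\Oo_2$ of a fixed projective module with the flat module $\Hom(E_1,E_2)$. Taking $\Oo_B$-linear elements commutes with this tensor product. So $\Hom_{\Oo_B}(A_1,A_2)=\mathfrak I\otimes_{\Oo_K}\Hom(E_1,E_2)$ for a fixed invertible module $\mathfrak I$.

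Put $C_1=\Oo_K\otimes_{\Oo_1}E_1$, formed using the conjugate action on $E_1$, and put $C_2=\mathfrak I\fD_{K/K_2}^{-1}\otimes_{\Oo_2}E_2$. Adjunction gives the isomorphism in (a), and (b) is immediate. Polarize $C_1$ and $C_2$ by positive Hermitian forms on these modules. On the line $V$, the forms $f^t\circ f$ and $Q(f)$ differ by a factor in $F^\times$. By \'etale realization and the connectedness of $\X_\Theta$, they differ by the same factor over every base. At a supersingular point both are totally positive, so the factor can be absorbed into the quasi-polarization of $C_2$.

Part (c) can be checked on homology. The ideals that occur are invariant under conjugation, so they come from $F$. Their ratio is $\fc$ because $H_1(C_2,\ZZ)=L\otimes_{\Oo_K}H_1(C_1,\ZZ)$.
\end{proof}

We now build a unitary moduli space over $\mathscr S$, of the kind studied in \cite{Ho,RSZ}. We include the proof of smoothness because the primes ramified in $F$ must be kept.

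For $\tau\in\Gal(K/\QQ)$, let $I_\tau$ be the kernel of the map $\Oo_K\otimes\Oo_K\to\Oo_K$, $a\otimes b\mapsto\tau(a)b$. \'Etale locally on the second factor, $\Oo_K\otimes\Oo_K$ is monogenic, and the $I_\tau$ are generated by the linear factors of the defining polynomial. We have $I_1+I_c=(1)$, since $K/F$ is unramified.

Let $A$ be an abelian scheme of dimension $2d$ with an action of $\Oo_K$, over an $\Oo_K$-scheme $S$. Its de Rham homology $D(A)$ is locally free of rank $d$ over $\Oo_K\otimes\mathscr O_S$. Hence
$$
I_\varsigma D(A)/I_\varsigma I_1I_cD(A)=D_1(A)\oplus D_c(A),
$$
where the summands are killed by $I_1$ and $I_c$ respectively, and are locally free of rank $d$ over $\mathscr O_S$. The Hodge filtrations of $C_1$ and $C_2$ are $I_\varsigma I_cD(C_1)$ and $I_\varsigma I_1D(C_2)$, as one checks on the generic fiber. Define
\begin{equation}\label{constant}
\mathscr N_\Theta=\underline{\Hom}(D_1(C_1),D_1(C_2)).
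\end{equation}

Fix $k\geqslant2$ and put $A^\flat=C_2\times(P^k\otimes_{\Oo_K}C_1)$. Let $\mathscr U\to\mathscr S$ classify abelian schemes $A$ of dimension $4k+2$ with an action of $\Oo_K$, together with
\begin{itemize}
\item a quasi-polarization inducing conjugation on $K$ and identifying $A^\vee$ with $\fb_2^{-1}\otimes A$;
\item an $\Oo_K$-linear isomorphism $\eta:A^\flat[\ell^{2e}]\to A[\ell^{2e}]$ respecting the Weil pairings.
\end{itemize}
We require that $I_\varsigma I_1I_cD(A)\subset\Fil(A)\subset I_\varsigma D(A)$, and that the part of $\Fil(A)$ in $D_1(A)$ be a hyperplane $\Fil_1(A)$. Each $g\in\SU(P^k/\ell^{2e}P^k)$ gives a section $i_g=(A^\flat,1\times g)$. The line bundle
$$
\mathscr N=\underline{\Hom}(D_1(C_1),D_1(A)/\Fil_1(A))
$$
on $\mathscr U$ satisfies $i_g^*\mathscr N=\mathscr N_\Theta$.

\begin{proposition}\label{smooth}
The morphism $\mathscr U\to\mathscr S$ is representable, smooth and proper. All the sections $i_g$ lie in one connected component $\mathscr U^\circ$, and $\mathscr U^\circ$ has geometrically connected fibers.
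\end{proposition}

\begin{proof}
The level structure makes the morphism representable. Locally, the quasi-polarization can be rescaled to give a perfect pairing on $D(A)$. The annihilator of $I_\varsigma D(A)$ is $I_\varsigma I_1I_cD(A)$, and $D_1(A)$ and $D_c(A)$ are isotropic and dual to each other. So an $\Oo_K$-stable Lagrangian satisfying our conditions is the same as a hyperplane in $D_1(A)$. Smoothness follows from Grothendieck--Messing theory.

By flatness, properness can be tested on discrete valuation rings of generic characteristic zero. The toric part of a semistable degeneration has a rational character group that is a $K$-vector space. If it were nonzero, every embedding of $K$ would occur in $\mathrm{Lie}(A)$. But $c\varsigma$ does not occur. So $A$ has good reduction, and the remaining data and conditions extend.

Consider the fiber over our chosen complex point. The lattice $L'=L\oplus P^k$ has signature $(2k,1)$ at the identity embedding, and is positive definite at the other place. The component through $i_1$ is $\Gamma\backslash\mathbb B$, where $\mathbb B$ is the ball of positive hyperplanes in $L'\otimes_{\Oo_K}\CC$, and $\Gamma\subset\mathrm U(L')$ is the principal congruence subgroup of level $\ell^{2e}$. The determinant of an element of $\Gamma$ is a root of unity congruent to $1$, so $\Gamma\subset\SU(L')$. By strong approximation $1\times g$ lifts to $\SU(L')$, so $i_g$ meets the same component. Finally, the Stein factorization of $\mathscr U^\circ\to\mathscr S$ is a connected \'etale cover with a section, so it is trivial.
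\end{proof}

Fix a function $\xi$ on $\ell^{-e}P^k/\ell^eP^k$. Through $\eta$, an element $x\in\ell^{-e}\Hom_{\Oo_K}(C_1,A)$ determines a class in $\ell^{-e}L'/\ell^eL'$, up to the monodromy on $L$. The weight $(\mathbf 1_L\otimes\xi)(x)$ is thus well defined and locally constant. For $\alpha\gg0$, the stack of such $x$ with $x^t\circ x=\alpha$ is finite and unramified over $\mathscr U^\circ$.

By Grothendieck--Messing theory, $x$ lifts across a square-zero thickening if and only if its crystalline realization takes $D_1(C_1)$ into $\Fil_1(A)$. This is the vanishing of one section of $\mathscr N$. By Nakayama's lemma, the locus of $x$ is \'etale locally cut out by one equation. The equation is nonzero, because over $\CC$ the locus is $\{z\in\mathbb B:x\in z\}$. So the locus is a Cartier divisor. The obstruction on its first infinitesimal neighborhood identifies its normal bundle canonically with $\mathscr N$.

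Let $\mathscr Z(\alpha)\in\Pic(\mathscr U^\circ)$ be the class of the weighted sum of these divisors, and put $\mathscr Z(0)=\xi(0)[\mathscr N]$.

\begin{lemma}\label{pullback}
We have $\sum_\alpha i_g^*\mathscr Z(\alpha)\,\bq^\alpha=\Psi\cdot\theta_{g\xi}$.
\end{lemma}

\begin{proof}
Over any connected base, $\End_{\Oo_K}(C_1)=\Oo_K$. So along $i_g$, the $x$ of nonzero weight are pairs $(f,v)$ with $f\in\Hom_{\Oo_K}(C_1,C_2)$ and $v\in\ell^{-e}P^k$. The weight is $\xi(g^{-1}v)$, and $x^t\circ x=Q(f)+Q(v)$. For fixed $v$, the branches with $f\ne0$ meet the section properly, in $\X_{\Theta,\alpha-Q(v)}$. The branch with $f=0$ occurs when $Q(v)=\alpha$. It contains the section and contributes its normal bundle $\mathscr N_\Theta$. The terms with $\alpha=0$ agree by definition.
\end{proof}

\subsection{Relations among divisors}

\begin{proposition}\label{product}
For each $\delta\in\mathcal D$ of weight $2k$, the series $\lambda(\Psi)\delta$ is the reduction modulo $p^n$ of a complex modular form of weight $2k+1$ for $\Gamma_\fc(\ell^{2e})$ with integer coefficients.
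\end{proposition}

\begin{proof}
Write $\delta=\theta_\xi-\theta_{g\xi}$. Regard $L'$ as a perfect quadratic $\Oo_F$-lattice of rank $4k+2\geqslant10$, with signatures $(4k,2)$ and $(4k+2,0)$. Let $\Gamma^\sharp\subset\Spin(L')$ be the principal congruence subgroup of level $\ell^{2e}$. Let $Y$ be the quotient of the associated Hermitian domain by $\Gamma^\sharp$. It is a compact K\"ahler manifold with fundamental group $\Gamma^\sharp$.

The spin group of a form in at least eight variables over a totally real field, of real rank at least two, has trivial congruence kernel \cite{Kn2,PR}. By strong approximation, the profinite completion of $\Gamma^\sharp$ is therefore the product of a pro-$\ell$ group and the groups $\Spin(L'_v)$ for $v\nmid\ell$. Each of the latter is the group of points, over a local ring, of a simply connected quasi-split group of type $D_{2k+1}$. It is generated by root subgroups, and so is perfect by \cite{LS}. Hence $H_1(Y,\ZZ)$ is a finite $\ell$-group. It follows that
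\begin{equation}\label{kernel}
\ker\big(\Pic(Y)\to H^2(Y,\QQ)\big)\ \text{is a finite $\ell$-group.}
\end{equation}

For $\alpha\gg0$, let $Z(\alpha)\in\Pic(Y)$ be the class of the sum of the divisors $x^\perp$ with $Q(x)=\alpha$, weighted by $\mathbf 1_L\otimes\xi$. Let $Z(0)$ be $\xi(0)$ times the class of the dual tautological bundle. By the theorem of Kudla and Millson \cite{KM,Ku}, the series $\sum c_1(Z(\alpha))\bq^\alpha$ is a holomorphic Hilbert modular form of weight $2k+1$ with values in $H^2(Y,\CC)$. It has level $\Gamma_\fc(\ell^{2e})$, since this group fixes $\mathbf 1_L\otimes\xi$ in the Weil representation.

The map $\SU(L')\to\mathrm{SO}(L')$ lifts to $\Spin(L')$. Sending a hyperplane to the isotropic line that annihilates it gives a holomorphic map $\Gamma\backslash\mathbb B\to Y$. The dual tautological bundle pulls back to $\mathscr N$, compatibly with the sections defined by vectors $x$. So $Z(\alpha)$ pulls back to the restriction of $\mathscr Z(\alpha)$.

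Suppose $\sum c_\alpha\,c_1(Z(\alpha))=0$ in $H^2(Y,\QQ)$, with $c_\alpha\in\ZZ$. By (\ref{kernel}), a multiple $\mathscr L$ of $\sum c_\alpha\mathscr Z(\alpha)$ by a power of $\ell$ is trivial on a geometric generic fiber of $\pi:\mathscr U^\circ\to\mathscr S$. Then $\pi_*\mathscr L$ is invertible, and $\pi^*\pi_*\mathscr L\to\mathscr L$ can vanish only along components of closed fibers. It does not vanish on a whole fiber, and the fibers are integral by Proposition \ref{smooth}. So it is an isomorphism, and $i_1^*\mathscr L\cong i_g^*\mathscr L$.

Since $\ell\ne p$, the rule
$$
c_1(Z(\alpha))\longmapsto\lambda\big(i_1^*\mathscr Z(\alpha)-i_g^*\mathscr Z(\alpha)\big)
$$
therefore defines a homomorphism to $\ZZ/p^n$ on the subgroup of $H^2(Y,\QQ)$ generated by these classes. That subgroup is free of finite rank, so the homomorphism lifts to $\ZZ$. Apply the lift to the Kudla--Millson series. The result is a modular form with integer coefficients, and by Lemma \ref{pullback} it reduces to $\lambda(\Psi)\delta$.
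\end{proof}

\begin{proof}[Proof of Theorem {\upshape 4}]
By Proposition \ref{product}, each $\lambda(\Psi)\delta$ is the expansion of a form $h_\delta$ on $\Hi(\ell^{2e})_{W/p^n}$. The $\bq$-expansion principle gives $\delta'h_\delta=\delta h_{\delta'}$. So the quotients $h_\delta/\delta$ glue to a section of $\underline\omega$ outside the finite set of Lemma \ref{differences}. The scheme is Cohen--Macaulay of dimension two, so this extends to a global section $h$. Its expansion is $\lambda(\Psi)$, because some $\delta$ is nonzero modulo $p$, and the expansion of that $\delta$ is not a zero divisor.

Repeat the construction with a second prime $\ell'$ to obtain $h'$. The sections $h$ and $h'$ have the same expansion, so they agree on $\Hi(\ell^{2e}\ell'^{2e'})$. The common section is invariant under $\Gamma_\fc(\ell^{2e})$ and $\Gamma_\fc(\ell'^{2e'})$, which together generate $\Gamma_\fc$. So it descends to $\Hi_{W/p^n}$. Finally, apply a linear retraction $W/p^n\to\ZZ/p^n$.
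\end{proof}

We end by showing that $\Psi$ has many nonzero coefficients. Let $G=\Gal(H/K)$ and $w=w_1w_2/2$.

\begin{proposition}\label{generate}
The $G$-submodule of $\Cl(H)$ generated by the classes $[\X_{\Theta,\alpha}]$ contains $w(g^2-1)(g-1)\Cl(H)$ for every $g\in G$. In particular, if $p\nmid6h_1h_2$, then these classes generate the $\psi$-eigenspace of $\Cl(H)\otimes W$ for every character $\psi$ of $G$ with $\psi^2\neq1$.
\end{proposition}

\begin{proof}
The signature of $V$ gives $\chi(\fc)=-1$. So if $\alpha\gg0$ and $\alpha\fc^{-1}=\fp$ is prime, then $\Diff_\Theta(\alpha)=\{\fp\}$ and $\deg(\X_{\Theta,\alpha})=\frac12\log\NN(\fP)$. The group $\Oo_1^\times\Oo_2^\times$, of order $w$, acts freely on nonzero homomorphisms. Comparing degrees, the divisor $\X_{\Theta,\alpha}$ is $w$ times a single prime of $H$ of degree one over $\fP$.

Let $\widetilde H$ be the Hilbert class field of $H$. It contains the narrow Hilbert class field of $F$. Let $s\in\Gal(\widetilde H/F)$ be any element with image $\fc^{-1}$ in the narrow class group. By the previous paragraph and Chebotarev's theorem, our submodule contains $w$ times the element $s^2\in\Gal(\widetilde H/H)=\Cl(H)$.

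An element $a\in(g-1)\Cl(H)$ is a commutator, so we may replace $s$ by $as$. This shows that the submodule contains $w(1+s)a$. We may also conjugate $s$ by a lift of $g$. Since $s$ acts on $G$ by inversion, the submodule contains $w(1+g^2s)a$. It therefore contains the difference $w(g^2-1)sa$, and $s$ permutes $(g-1)\Cl(H)$.
\end{proof}

\end{document}
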